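\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{Periodic discrete conformal maps without genericity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{{\bf e}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\ord}{{\rm ord}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\section{Introduction.}

The cross-ratio equation belongs both to discrete differential geometry and to soliton theory. It defines the discrete holomorphic maps of Bobenko \& Pinkall \cite{BP}, and it is the lattice Schwarzian KdV equation of Nijhoff \& Capel \cite{NC}. Put
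\[
[a:b:c:d]=\frac{(a-b)(c-d)}{(b-c)(d-a)}
\]
and fix $q\neq0,1,\infty$. A {\em discrete conformal map} (DCM) is a map $z:\Z^2\to\P^1$ for which the vertices of each elementary quadrilateral are distinct and satisfy
\[
[z_{k,m+1}:z_{k,m}:z_{k+1,m}:z_{k+1,m+1}]=q .
\]
We call $(a,b)\neq(0,0)$ a {\em period with monodromy} $M\in\P GL_2$ if $z_{k+a,m+b}=Mz_{k,m}$ for all $k,m$, and simply a {\em period} if $M$ is the identity.

Hertrich-Jeromin, McIntosh, Norman \& Pedit \cite{HMNP} attached to a DCM of period $(n,0)$ its spectral data $(\Sigma,\lambda,\caL,O,S,Q)$: a double cover $\lambda:\Sigma\to\P^1$, a line bundle, and points over $\lambda=0,1,q$. They recovered the map from these data by a $\theta$-function formula. Their proof requires the initial polygon to be generic: its vertices are distinct, and the discriminant of its holonomy has maximal degree, has simple roots and is non-zero at $\lambda=\infty$. They also built maps from singular curves, but did not show that the remaining maps all arise in this way. The later integrability results that we know of are also generic in nature: Liouville integrability \cite{AFIT}, the cluster structure \cite{AGR} and further $\theta$-function solutions \cite{XCN}. The exceptional polygons, which have infinitely many closed neighbours, were characterised in \cite{AFIT} and listed there for $n=5,6$ (see also \cite{CLO}).

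Our aim is to classify the periodic maps with no genericity assumption. Call $z$ {\em unfolded} if always $z_{k-1,m}\neq z_{k+1,m}$ and $z_{k,m-1}\neq z_{k,m+1}$. We show that the unfolded maps with a period, in any direction and with any monodromy, are classified by spectral data (theorems \ref{th:class} and \ref{th:period}). The curve is always reduced and irreducible, $S$ and $Q$ are always smooth and unramified, and a line bundle always suffices. The point $O$, however, can be singular, and then exactly one of $z$ and its translate by $(1,0)$ has spectral data. We determine which curves occur for period $(n,0)$ and extend the $\theta$-function formula to all spectral data. Folded maps can depend on infinitely many parameters. Those of period $(n,0)$ correspond to walks in two explicit trees (theorem \ref{th:folded}). Together these results describe every map of the kind considered in \cite{HMNP}.

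This occupies sections 2 and 3. The tools are the Lax pair of \cite{NC,HMNP}, the correspondence between matrix polynomials and sheaves on spectral curves \cite{BNR}, filtered modules in the manner of Segal \& Wilson \cite{SW}, and the tree of $GL_2$ \cite{Ser}. The key observation is that an unfolded map is a pair of geodesics in such trees, and this forces the spectral curve to be regular where it needs to be.

Section 4 applies the classification to a problem of Arnold, Fuchs, Izmestiev \& Tabachnikov. An {\em $(n,k)$-loxogon} is an $n$-gon $(p_j)$ in $\P^1$, here always with distinct vertices, for which $[p_{j+k}:p_j:p_{j+1}:p_{j+k+1}]$ does not depend on $j$. It is {\em regular} if $p_{j+1}=Mp_j$ for some M\"obius map $M$. The problem is to find the pairs $(n,k)$ which admit a non-regular loxogon. Several cases are settled in \cite[\S7.3]{AFIT} and, for the closely related self-B\"acklund polygons, in \cite[\S5]{BBT}. They include rigidity for $n$ odd and $k=3$, and examples for $n$ even and $k$ odd and for $n=2k$. Conjecture 7.6 of the arXiv version of \cite{AFIT} asserts that all loxogons with $n$ odd are regular. We give the complete list of pairs (theorem \ref{th:lox}). The conjecture is false: the smallest odd $n$ with a counterexample is $13$, and there is a convex counterexample for $(n,k)=(19,4)$. The examples are elliptic, as are the smooth self-B\"acklund curves of Bialy, Bor \& Tabachnikov \cite{BBT}. They can be taken real, except that for the pair $(17,4)$, treated in the Appendix, we obtain complex examples and leave the real case undecided.

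\section{Discrete Conformal Maps and Lattices.}

\subsection{Preliminaries.}

Set $t=\lambda^{-1}$ and $K=\C(t)$. For distinct lines $a,b$ in a plane $U\simeq\C^2$ let $P(a,b)$ be the projection onto $a$ along $b$. The Lax pair takes the following form.

\begin{lem}\label{lem:lax}
Let $a\neq b\neq c\neq d\neq a$. Then $[d:a:b:c]=q$ if and only if
\[
(I-tP(a,b))(I-qtP(b,c))=(I-qtP(a,d))(I-tP(d,c)).
\]
\end{lem}
{\bf Proof.} The terms in $t^2$ vanish, so the identity says that $N=P(a,b)+qP(b,c)-qP(a,d)-P(d,c)$ is zero. Use an affine coordinate in which the four points are finite and write $\vec x=(x,1)$. Then $P(a,b)\vec x=\frac{x-b}{a-b}\vec a$ and $P(a,b)=I-P(b,a)$, whence
\[
N\vec c=\Big(\frac{c-b}{a-b}-q\frac{c-d}{a-d}\Big)\vec a,\qquad
N\vec a=\Big(\frac{a-d}{c-d}-q\frac{a-b}{c-b}\Big)\vec c .
\]
Each vanishes precisely when the cross-ratio is $q$. In that case all four points are distinct, since $q\neq1$. $\Box$

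\medskip
Let $V$ be a two dimensional $K$-space. A {\em lattice} over a subring of $K$ is a free submodule of rank two. A {\em flag} on $V$ is a chain $V_j\subset V_{j+1}$ ($j\in\Z$) of lattices over the local ring at $t=\infty$, with $\dim V_{j+1}/V_j=1$ and $V_{j+2}=tV_j$. We encode it by the function $\delta(v)=\min\{j:v\in V_j\}$. For example, a line $z\subset U$ defines a flag on $K\otimes U$: if $v=v_dt^d+O(t^{d-1})$ with $v_d\neq0$, put $\delta_z(v)=2d$ when $v_d\in z$ and $\delta_z(v)=2d+1$ otherwise.

A $\C[t]$-lattice $W$ and the lattice $V_{j+1}$ glue to a rank two bundle on $\P^1$ whose space of sections is $W\cap V_{j+1}$. We call $W$ {\em regular of level $j$} if this bundle is trivial. Equivalently, the bundle has degree zero and $W\cap V_{j-1}=0$. In that case $W=\C[t]\otimes(W\cap V_{j+1})$, the subspace $z=W\cap V_j$ is a line, and $\delta=j+\delta_z$.

\subsection{The net of a discrete conformal map.}

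A {\em net} consists of $V$, a flag, and $\C[t]$-lattices $W_{k,m}$, regular of level $k+m$, such that
\[
(1-t)W_{k,m}\subset W_{k+1,m}\subset W_{k,m},\qquad
(1-qt)W_{k,m}\subset W_{k,m+1}\subset W_{k,m}.
\]
All the $W_{k,m}$ agree near $t=0$, so the plane $U=W_{k,m}/tW_{k,m}$ does not depend on $k,m$. Let $z_{k,m}\in\P U$ be the image of the line $W_{k,m}\cap V_{k+m}$.

\begin{prop}\label{pp:net}
This gives a bijection between isomorphism classes of nets and M\"obius classes of DCM's. The vector $(a,b)$ is a period with monodromy $M$ if and only if there is an $h\in GL(V)$ which induces $M$ on $\P U$ and satisfies
\begin{equation}\label{eq:h}
hW_{k,m}=W_{k+a,m+b}\ \hbox{ for all $k,m$},\qquad \delta(hv)=\delta(v)+a+b .
\end{equation}
\end{prop}
{\bf Proof.} Given a net, let $\Phi_{k,m}:K\otimes U\to V$ extend the inverse of the isomorphism $W_{k,m}\cap V_{k+m+1}\to U$. Then
\begin{equation}\label{eq:Phi}
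W_{k,m}=\Phi_{k,m}(\C[t]\otimes U),\qquad \delta\circ\Phi_{k,m}=k+m+\delta_{z_{k,m}} .
\end{equation}
Write $z=z_{k,m}$, $z'=z_{k+1,m}$ and $G=\Phi_{k,m}^{-1}\Phi_{k+1,m}$. The matrix $G$ is polynomial, $G(0)=I$ and $\delta_z(Gv)=\delta_{z'}(v)+1$. For a constant vector $0\neq v\in z'$ this gives $Gv=v\notin z$, so $z\neq z'$. For $0\neq v\in z$ it gives $Gv=(1-ct)v$ with $c\neq0$. Since $(1-t)G^{-1}$ is polynomial, $c=1$. The other direction is treated alike, so
\begin{equation}\label{eq:G}
\begin{array}{l}
\Phi_{k+1,m}=\Phi_{k,m}(I-tP(z_{k,m},z_{k+1,m})),\\
\Phi_{k,m+1}=\Phi_{k,m}(I-qtP(z_{k,m},z_{k,m+1})).
\end{array}
\end{equation}
By lemma \ref{lem:lax} the map is a DCM.

Conversely, given a DCM, the same lemma lets us solve (\ref{eq:G}) with $\Phi_{0,0}=I$. In a basis taken from $z$ and $z'$ we have $I-tP(z,z')={\rm diag}(1-t,1)$, and this carries $\delta_{z'}+1$ to $\delta_z$. The same holds with $qt$ for $t$. Hence (\ref{eq:Phi}) defines a net with $\delta=\delta_{z_{0,0}}$. The two constructions are mutually inverse, and isomorphisms of nets correspond to linear isomorphisms of $U$. Finally, the translate of $z$ by $(a,b)$ belongs to the net $(\delta-a-b,W_{k+a,m+b})$, and (\ref{eq:h}) says that $h$ is an isomorphism onto it. $\Box$

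\medskip\noindent
When $\Phi_{0,0}=I$ we have $h=\Phi_{a,b}M$, up to a constant. For period $(n,0)$ this is the inverse of the holonomy used in \cite{HMNP}, up to a scalar function.

\subsection{Folds and trees.}

Fix a point of $\P^1$, with local ring $\caO$ and local parameter $\pi$. The homothety classes of $\caO$-lattices in $V$ are the vertices of a tree, in which the neighbours of $W$ are the lattices strictly between $\pi W$ and $W$. A sublattice with elementary divisors $\pi^i,\pi^j$ lies at distance $|i-j|$ \cite[II.1.1]{Ser}.

In a net, the localisation $W'_k$ of $W_{k,m}$ at $t=1$ does not depend on $m$, the localisation $W''_m$ at $t=1/q$ does not depend on $k$, and the other localisations are constant. We call $(W'_k)$ and $(W''_m)$ the horizontal and vertical {\em chains}. Each is a walk in the corresponding tree. If $a,b,c$ are consecutive vertices of a row, the product of the two factors in (\ref{eq:G}) is $I-t(P(a,b)+P(b,c))$. This is divisible by $1-t$ precisely when $a=c$, and then it equals $(1-t)I$. Columns behave in the same way. Therefore {\em $z$ is unfolded if and only if neither walk ever turns back.}

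Let $X\neq0$ be a trace free endomorphism of $V$, so that $X^2=DI$ with $D\in K$. On the vertices of the tree define
\[
r(W)=\max\{j:XW\subset\pi^jW\},\qquad \nu(W)=\ord\,D-2r(W)\in[0,\infty].
\]
The following description of these functions is essentially the familiar one of an affine Springer fibre for $SL_2$ (cf.\ \cite{KL}).

\begin{lem}\label{lem:tree}
(a) If $\nu(W)=0$ exactly two neighbours of $W$ have $r=r(W)$. If $\nu(W)=1$ exactly one does. If $\nu(W)\geq2$ exactly one has $r=r(W)+1$. In each case all other neighbours have $r=r(W)-1$.

(b) If $r$ is bounded below on a doubly infinite walk which never turns back, then $\nu=0$ on this walk, and so $r$ is constant on it.

(c) If $D\neq0$, the vertices with $\nu\leq1$ form a line or an edge, the {\em core}, and $r(W)=\lfloor\frac12\ord\,D\rfloor-{\rm dist}(W,\hbox{core})$.
\end{lem}
{\bf Proof.} (a) Scale $X$ so that $r(W)=0$. On $W=\langle e_1,e_2\rangle$ and on its neighbour $\langle e_1,\pi e_2\rangle$ the matrices of $X$ are
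\[
\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad
\begin{pmatrix}\alpha&\pi\beta\\ \gamma/\pi&-\alpha\end{pmatrix}.
\]
So $r$ drops by one unless $e_1$ is an eigenvector modulo $\pi$. If $\nu=0$ there are two eigenlines, and for them $\alpha$ is a unit. If $\nu>0$ there is one, and for it $\pi\mid\alpha$ and $\beta$ is a unit. Then $\pi^2\mid\gamma$ precisely when $\nu\geq2$.

(b) If $\nu>0$ at some vertex, $r$ drops at the next step in one of the two directions. There $\nu\geq2$, and the only neighbour with larger $r$ is the vertex just left. So $r$ drops for ever.

(c) By (a), increasing $r$ step by step leads to the core. If the path joining two core vertices left the core, its minimum of $r$ would contradict (a). So the core is connected, and (a) gives its shape. $\Box$

\medskip
A {\em Killing field} of a net is a trace free $X\neq0$ for which $r(W_{k,m})=0$ at every finite point, for all $k,m$. Its $D$ is a polynomial.

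\begin{lem}\label{lem:killing}
The net of an unfolded DCM has at most one Killing field, up to a constant factor. For this field $D(1)D(1/q)\neq0$, and $D$ is not a square. If the map has a period with monodromy, a Killing field exists.
\end{lem}
{\bf Proof.} Lemma \ref{lem:tree}(b) gives $D(1)D(1/q)\neq0$. Since the horizontal walk never turns back, $W_{0,0}/W_{k,0}\simeq\C[t]/(1-t)^k$ for $k\geq0$, and a Killing field acts on this module by a multiplication. Hence the commutator of two Killing fields maps $W_{0,0}$ into $\bigcap_kW_{k,0}$. This intersection is zero, because $\delta\geq k$ on $W_{k,0}-\{0\}$. So the two fields are proportional, and the factor has no finite zeroes or poles. If $D=f^2$ then, as $f(1)\neq0$, the field acts on all these modules as $f$ or on all as $-f$. Then $X=\pm fI$, which is absurd.

Now let $h$ satisfy (\ref{eq:h}). It is not a scalar, since it moves at least one of the walks along itself. Let $X$ be its trace free part. If $a\neq0$ then $r(W'_k)$ is periodic in $k$, because $h$ commutes with $X$. If $a=0$ then $h$, and so $X$, preserves each $W'_k$. Either way $r$ is bounded below, hence constant, on the horizontal walk. The same holds on the vertical walk. Multiplying $X$ by a suitable element of $K$ now makes it a Killing field. $\Box$

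\section{Spectral Data.}

\subsection{The classification.}

Let $\Sigma$ be a reduced, irreducible, complete curve of arithmetic genus $g$ with a map $\lambda:\Sigma\to\P^1$ of degree two. It has an equation $y^2=D(t)$, where $D$ is not a square and $\deg D\leq2g+2$, and the coordinates near $t=\infty$ are $t^{-1}$ and $t^{-g-1}y$. Write $F_0,F_\infty$ for the fibres over $\lambda=0,\infty$, regarded as subschemes or as Cartier divisors, and $P\mapsto\tilde P$ for the involution.

Suppose that $\lambda$ is unbranched over $1$ and $q$, and let $S,Q$ be points over these values. Let $O$ be any point of $F_0$, {\em possibly singular}, with ideal sheaf $\mathfrak m$. Let $\caL$ be a line bundle of degree $g+1$. Put
\[
\caJ_{2i}=\caO_\Sigma(iF_0),\qquad \caJ_{2i-1}=\mathfrak m(iF_0),\qquad
\caL_{k,m}=\caL\otimes\caJ_{k+m}(-kS-mQ).
\]
We call $(\Sigma,\lambda,\caL,O,S,Q)$ {\em spectral data} if $\caL$ is {\em admissible}, that is,
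\begin{equation}\label{eq:adm}
\Gamma(\caL_{k,m}(-F_0))=0\quad\hbox{for all $k,m$.}
\end{equation}
When $O$ is smooth, the $\caL_{k,m}$ are the line bundles of \cite{HMNP}.

Spectral data define a net. Let $V$ be the space of rational sections of $\caL$, let $V_{j+1}$ consist of those which are sections of $\caL\otimes\caJ_j$ along $F_0$, and put
\[
W_{k,m}=\Gamma(\Sigma-F_0,\caL(-kS-mQ)).
\]
The bundle glued from $W_{k,m}$ and $V_{k+m+1}$ is $\lambda_*\caL_{k,m}$. It has Euler characteristic two, hence degree zero, so (\ref{eq:adm}) says that $W_{k,m}$ is regular. The resulting DCM is
\begin{equation}\label{eq:z}
z_{k,m}=[\psi_{k,m}|_{F_\infty}]\in\P\Gamma(\caL|_{F_\infty}),
\end{equation}
where $\psi_{k,m}$ spans $\Gamma(\caL\otimes\caJ_{k+m-1}(-kS-mQ))$. It is unfolded because $S\neq\tilde S$ and $Q\neq\tilde Q$.

\begin{thm}\label{th:class}
Let $z$ be any unfolded DCM which has a period with monodromy. Then, up to a M\"obius transformation, either $z$ or its translate by $(1,0)$ is given by (\ref{eq:z}) for some spectral data. Spectral data are determined up to isomorphism by the M\"obius class of their map. The translate by $(1,0)$ of the map (\ref{eq:z}) also has spectral data if and only if $O$ is smooth.
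\end{thm}
{\bf Proof.} Let $X$ be the Killing field given by lemma \ref{lem:killing}. In the tree at $t=\infty$ the classes of $V_0$ and $V_1$ are neighbours, and translation by $(1,0)$ exchanges them. So we may assume that
\begin{equation}\label{eq:even}
r(V_0)\geq r(V_1)=:-d .
\end{equation}
Here $d$ is the degree of the polynomial matrix $\Phi_{0,0}^{-1}X\Phi_{0,0}$. Thus $\deg D\leq2d$, and $d\geq1$ because $D$ is not a square. Let $\Sigma$ be the curve $y^2=D$ with $g=d-1$. It is reduced and irreducible, and unbranched over $t=1,1/q$.

Letting $y$ act as $X$ turns the trivial bundle glued from $W_{0,0}$ and $V_1$ into a sheaf $\caL$ on $\Sigma$. On each fibre of this bundle $X$ (or $t^{-d}X$ at infinity) is non-zero and trace free, so it has a cyclic vector. By Nakayama's lemma $\caL$ is invertible. Its Euler characteristic is two, so its degree is $g+1$.

By (\ref{eq:even}), $V_0$ is a submodule of $V_1$ over the semilocal ring of $\Sigma$ along $F_0$. Its colength is one, so $V_0=\mathfrak mV_1$ for a unique point $O\in F_0$. Likewise $W'_{k+1}$ is a submodule of colength one in $W'_k$, and is obtained by imposing a zero at one of the two points over $t=1$. Imposing a zero at each is multiplication by $1-t$, which would be a fold. So it is the same point $S$ for every $k$. The vertical chain gives $Q$ in the same way. Hence the net is the one built from $(\Sigma,\lambda,\caL,O,S,Q)$, and its regularity is (\ref{eq:adm}).

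Conversely, in the net of any spectral data, multiplication by $y$ is a Killing field satisfying (\ref{eq:even}) with $d=g+1$, and the construction just given returns those data. As the Killing field is unique up to a constant, so are the data up to isomorphism. The translate has spectral data precisely when equality holds in (\ref{eq:even}). By lemma \ref{lem:tree}(a) this means $2d-\deg D=\nu(V_1)\leq1$, which says that $O$ is smooth. $\Box$

\medskip
In the next statement, an odd multiple of $\frac12F_0$ is defined only when $O$ is a smooth ramification point, and then $\frac12F_0=O$.

\begin{thm}\label{th:period}
The map (\ref{eq:z}) has $(a,b)$ as a period with monodromy if and only if
\begin{equation}\label{eq:div}
aS+bQ-\tfrac{a+b}{2}F_0
\end{equation}
is defined and is the Cartier divisor of a rational function $h$. The monodromy is then multiplication by $h$ on $\Gamma(\caL|_{F_\infty})$. So $(a,b)$ is a period precisely when, in addition, $h$ is constant on the scheme $F_\infty$. In that case
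\begin{equation}\label{eq:genus}
2g+3\leq|a|+|b| .
\end{equation}
\end{thm}
{\bf Proof.} Suppose $h$ satisfies (\ref{eq:h}). Then $hyh^{-1}$ is a Killing field, so it equals $cy$. On every $W_{k,m}/W_{k+1,m}$ both $y$ and $hyh^{-1}$ act as $y(S)\neq0$. Thus $c=1$, and $h$ lies in the function field $K[y]$.

For $h\in K[y]$ the first condition in (\ref{eq:h}) says that $h$ has divisor $aS+bQ$ on $\Sigma-F_0$. The second says $hV_j=V_{j+a+b}$ for $j=0,1$. Recall that $V_1$ is free of rank one over the semilocal ring along $F_0$. If $a+b=2i$, the condition therefore says that $t^{-i}h$ is a unit in this ring. If $a+b=2i+1$, it says that $\mathfrak m=(t^{-i-1}h)$ and $\mathfrak m^2=(t^{-1})$ there. This means that $O$ is smooth, $F_0=2O$, and $h$ has a pole of order $2i+1$ at $O$. So in both cases (\ref{eq:h}) is equivalent to (\ref{eq:div}), and proposition \ref{pp:net} gives the monodromy.

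For (\ref{eq:genus}) we may assume $a,b\geq0$: if $a<0$, multiply $h$ by $(1-t)^{-a}$ and use $\tilde S$ for $S$, and similarly for $b$. Then $h=u+vy$ with polynomials $u,v$. Here $v\neq0$, since the divisor is not invariant under the involution. Constancy on $F_\infty$ means $v(0)=0$, so $\deg v\geq1$. The behaviour along $F_0$ gives $2(\deg v+g+1)\leq a+b$ when $a+b$ is even, and $2\deg v+2g+1\leq a+b$ when it is odd. $\Box$

\subsection{The curves which occur.}

\begin{prop}\label{pp:exist}
Given $(\Sigma,\lambda,O,S,Q)$, every $\caL$ outside a countable union of proper closed subsets of ${\rm Pic}^{g+1}(\Sigma)$ is admissible.
\end{prop}
{\bf Proof.} Each condition in (\ref{eq:adm}) is open and ${\rm Pic}^{g+1}(\Sigma)$ is irreducible, so it is enough to satisfy them one at a time. Let $\caN$ be torsion free of rank one with $h^0(\caN)=h^1(\caN)>0$. For a general point $P$, twisting by $-P$ lowers $h^0$ by one and leaves $h^1$ unchanged. By Serre duality, twisting further by a general point $P'$ lowers $h^1$ by one. Repeating this, we reach a degree zero twist of $\caN$ with no sections. $\Box$

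\begin{cor}\label{cor:curves}
The spectral curves of unfolded DCM's with period $(n,0)$ are exactly the following. Take a polynomial $u=1-\frac n2t+O(t^2)$ with $\deg u\leq n/2$ and $u(1)\neq0$, and a factorisation
\[
u^2-(1-t)^n=v^2D,\qquad v(0)=0,\quad D(1/q)\neq0 .
\]
Take the curve $y^2=D$, with $2g+1=\deg D$ if $n$ is odd, and with any $g$ such that $\deg D\leq2g+2\leq n-2\deg v$ if $n$ is even.
\end{cor}
{\bf Proof.} Such a $D$ is not a square. For if $(u-f)(u+f)=(1-t)^n$, then $u(1)\neq0$ forces one factor to be constant, and so $\deg u=n$. The remaining conditions say that $h=u+vy$ has divisor $n(S-\frac12F_0)$, for one of the points $S$ over $t=1$, and equals $1$ on $F_\infty$. Now apply theorem \ref{th:period} and proposition \ref{pp:exist}. $\Box$

\medskip\noindent
{\bf Example.} Let $n\geq8$ be even, and take $u=(1-t)^{n/2}+ct^2$ with $c$ general, $v=t$ and $g=n/2-2$. Then $\deg D=n/2\leq2g$, so $O$ is singular. Thus the alternative in theorem \ref{th:class} cannot be removed.

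\subsection{Explicit formula.}

We express (\ref{eq:z}) through the Riemann $\theta$-function of the normalisation $\hat\Sigma$, whose genus we call $\hat g$. The method is the usual one of imposing linear conditions on Baker functions.

Fix $\epsilon\in\{0,1\}$ and consider the points with $k+m=2j+\epsilon$. Put $\caN=\caL\otimes\caJ_{\epsilon-1}$ and $E=j(S+\tilde S)-kS-mQ$. Then $(1-t)^{-j}\psi_{k,m}$ spans $\Gamma(\caN(E))$ and agrees with $\psi_{k,m}$ on $F_\infty$.

Embed $\caN$ in the direct image of a sheaf $\caO_{\hat\Sigma}(B)$, with equality over $t=1,1/q$ and with colength $N\geq\hat g$. The subsheaf is cut out by $N$ linear conditions $\ell_1,\ldots,\ell_N$ on finitely many Laurent coefficients. The same conditions cut out $\caN(E)$ in $\caO_{\hat\Sigma}(B+E)$, and $\deg(B+E)=\hat g+N$. Extend two coordinates on $\Gamma(\caL|_{F_\infty})$ to functionals $\ell',\ell''$ of the same kind.

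Choose very general points $P_0,\ldots,P_N$, so that $B+E-\sum P_i$ has no sections for any $k,m$. Put $C_i=B+E-\sum_{l\neq i}P_l$. Fix a non-special positive divisor $C_*$ of degree $\hat g$, and let $\eta_i$ be the differential of the third kind with zero $a$-periods and residue divisor $C_*-C_i$. With $\caA$ the Abel map and $\kappa$ the vector of Riemann constants, define
\[
\varphi_i(P)=\exp\Big(\int^P\eta_i\Big)\,
\frac{\theta(\caA(P)-\caA(C_i)-\kappa)}{\theta(\caA(P)-\caA(C_*)-\kappa)} ,
\]
with paths chosen consistently, as in \cite[\S3.1]{HMNP}. Both $\eta_i$ and $\caA(C_i)$ are affine functions of $(k,m)$.

\begin{prop}
For all spectral data, $z_{k,m}=[\Delta(\ell'):\Delta(\ell'')]$, where $\Delta(\ell)$ is the determinant of order $N+1$ whose $i$-th column is $(\ell(\varphi_i),\ell_1(\varphi_i),\ldots,\ell_N(\varphi_i))$.
\end{prop}
{\bf Proof.} The divisor $C_i$ has degree $\hat g$ and is non-special. By Riemann's theorem and reciprocity, $\varphi_i$ is single valued and spans $\Gamma(\caO(C_i))$. As a section of $\caO(B+E)$ it vanishes at $P_l$ precisely when $l\neq i$. So the $\varphi_i$ form a basis of $\Gamma(\caO(B+E))$. The common kernel of $\ell_1,\ldots,\ell_N$ on this space is the line $\Gamma(\caN(E))$, and Cramer's rule gives the formula. $\Box$

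\subsection{Folded maps.}

A net is determined by its flag, its localisations away from $t=1,1/q$, and its two chains. Conversely, any two chains with steps of colength one complete the other data to a net, provided the resulting $W_{k,m}$ are regular of level $k+m$.

\begin{thm}\label{th:folded}
Up to translation by $(1,0)$, the nets of the DCM's with period $(n,0)$, $n>0$, are exactly the nets of the following two kinds.

(i) The integer $n$ is even and $W'_{k+n}=(1-t)^{n/2}W'_k$. The vertical chain is arbitrary.

(ii) The flag and the localisations away from $t=1,1/q$ come from a sextuple $(\Sigma,\lambda,\caL,O,S,Q)$ as in section 3.1, except that $\caL$ need not be admissible and $Q$ may be a smooth ramification point. For some $0\leq j<n/2$ there is a function $h_0=u+vy$, constant on $F_\infty$, with divisor $(n-2j)(S-\frac12F_0)$. The horizontal chain is any with $W'_{k+n}=(1-t)^jh_0W'_k$. The vertical chain is any which stays within distance $\ord_{t=1/q}v$ of the core of $y$.
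\end{thm}
{\bf Proof.} Take $\Phi_{0,0}=I$, so that $h=\Phi_{n,0}$ is a product of $n$ factors (\ref{eq:G}). Cancel the folds of the closed polygon $(z_{k,0})$ one at a time, as in \cite[\S2.2]{AFIT}. Each cancellation extracts a factor $1-t$, possibly after a conjugation. Thus $h=(1-t)^jh_0$, where $h_0$ is conjugate to the product for a closed polygon $(p_i)$ with $n_0=n-2j$ vertices and no folds. If $n_0=0$ we are in case (i).

Otherwise let $2u$ be the trace of $h_0$. It is a polynomial, and $2u(1)$ is the trace of $P(p_1,p_0)P(p_2,p_1)\cdots P(p_{n_0},p_{n_0-1})$. This is non-zero because $p_{i+2}\neq p_i$. As $h_0$ raises $\delta$ by $n_0$, we have $\deg u\leq n_0/2$. Also $\det h_0=(1-t)^{n_0}$, and as in corollary \ref{cor:curves} the discriminant $u^2-(1-t)^{n_0}$ is not a square.

Write $h_0=u+vX$. Scale $X$ so that $r=0$ on the cores at $t=1,1/q$, and $r(W_{0,0})=0$ at all other finite points. Then $D(1)\neq0$, $\ord_{1/q}D\leq1$, and $v$ is a polynomial. After a translation we may assume (\ref{eq:even}). Replace $W'_0$ and $W''_0$ by lattices in the cores without changing the degree of the glued bundle. This is possible because the core at $t=1$ contains lattices of every index. The proof of theorem \ref{th:class} now produces $\Sigma,\caL,O$, and we let $Q$ be a point over $q$. Since $u(1)\neq0$, the function $h_0$ vanishes at just one point $S$ over $t=1$. The proof of theorem \ref{th:period} gives its divisor and its constancy on $F_\infty$.

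It remains to express $hW''_m=W''_m$. As $\det h$ is a unit at $t=1/q$, this is equivalent to $r(W''_m)\geq-\ord\,v$. By lemma \ref{lem:tree}(c) that is the stated bound on the distance.

Conversely, in both cases $(1-t)^{n/2}$, respectively $(1-t)^jh_0$, satisfies (\ref{eq:h}) and acts on $U$ as a scalar. $\Box$

\medskip\noindent
{\bf Remark.} The walks cannot be replaced by finitely many data. If $\Gamma$ is an exceptional polygon and $\Gamma_i$ are any of its closed neighbours, the rows $\ldots,\Gamma,\Gamma_1,\Gamma,\Gamma_2,\Gamma,\ldots$ form a periodic DCM.

\section{Doubly periodic maps and loxogons.}

An $(n,k)$-loxogon gives a DCM $z_{j,m}=p_{j+mk}$ with periods $(n,0)$ and $(k,-1)$. By symmetry we may take $k\leq n/2$.

\begin{thm}\label{th:lox}
Let $2\leq k\leq n/2$. Every $(n,k)$-loxogon in $\P^1$ is regular if and only if both of the following hold:

(a) $n$ is odd or $k$ is even;

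(b) $k\leq3$ or $n\in\{2k+1,\ 2k+2,\ 3k-1,\ 3k,\ 3k+1,\ 4k\}$.

\noindent
For every other pair, except possibly $(17,4)$, there is a non-regular loxogon with real vertices.
\end{thm}

\subsection{Rigidity.}

Assume (a) and (b). If $n=2k$ then $(n,k)=(4,2)$, and the equality of the first two cross-ratios says that a M\"obius map shifts the four vertices.

Otherwise $z$ is unfolded, and after relabelling it has spectral data. By (a), one of the periods $(n,0)$, $(k,-1)$ has odd sum, so $F_0=2O$ by theorem \ref{th:period}. The cases of (b) supply, in order, the periods
\[
(k,-1),\quad(1,2),\quad(2,2),\quad(-1,3),\quad(0,3),\quad(1,3),\quad(0,4).
\]
Each has $|a|+|b|\leq4$, so $g=0$ by (\ref{eq:genus}). Then $S-O$ is a principal divisor, and $(1,0)$ is a period with monodromy. This says that the loxogon is regular.

\subsection{Examples of genus one.}

Write $\e(x)=\exp(2\pi ix)$. For $(w_1,w_2)$ in the open triangle $T=\{-1<w_2<w_1<1\}$ put $\rho=w_1w_2$ and
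\[
\omega(x)=\sum_{l\geq1}c_l\frac{\sin2\pi lx}{\pi l},\qquad c_l=\frac{w_1^l-w_2^l}{1-\rho^l}.
\]
Fix $0<s<\frac12$ and $0<s'\leq\frac12$ with $s\neq s'$. Set $A=(s,s')$ and $B=A+(\omega(s),\omega(s'))$. For $x\in\R$ define a map into the unit circle by
\begin{equation}\label{eq:ex}
z_{j,m}=\e\big(j\omega(s)+m\omega(s')-\omega(x+js+ms')\big).
\end{equation}

\begin{lem}\label{lem:ex}
For all but countably many $x$ this is a DCM, and $z_\gamma=z_{\gamma'}$ if and only if $(\gamma-\gamma')\cdot A$ and $(\gamma-\gamma')\cdot B$ are integers. The cross-ratio of $z_{0,0},z_{1,0},z_{-1,0},z_{0,1}$ is a non-constant meromorphic function of $\xi=\e(x)$.
\end{lem}
{\bf Proof.} If the two products are integers then clearly $z_\gamma=z_{\gamma'}$. If $z_\gamma=z_{\gamma'}$ for uncountably many $x$, then $\omega(x+(\gamma-\gamma')\cdot A)-\omega(x)$ is constant by analyticity. Since $c_1\neq0$, the first product is an integer, and then so is the second. In particular the vertices of each quadrilateral are distinct for all but countably many $x$.

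Now put
\[
\Theta(\xi)=\prod_{l\geq0}(1-\rho^l\xi)(1-\rho^{l+1}/\xi),\qquad
\Pi(\xi)=\prod_{l\geq0}(1-\rho^lw_1\xi)(1-\rho^lw_2/\xi),
\]
and $Z(\xi)=\Pi(\xi)/\Pi(1/\xi)$. Expanding logarithms gives $Z(\e(x))=\e(-\omega(x))$. So with $\sigma=\e(s)$, $\sigma'=\e(s')$ and $\xi_{j,m}=\xi\sigma^j\sigma'^m$,
\begin{equation}\label{eq:Z}
z_{j,m}=Z(\xi_{j,m})Z(\sigma)^{-j}Z(\sigma')^{-m}.
\end{equation}
For $abc=1$ the three term identity of Weierstrass reads
\[
\Pi(a)\Pi(b)\Pi(c)-\Pi(a^{-1})\Pi(b^{-1})\Pi(c^{-1})=C\,\Theta(a)\Theta(b)\Theta(c),
\]
\[
C=(w_1-w_2)\prod_{l\geq0}\frac{(1-\rho^lw_1^2)(1-\rho^lw_2^2)}{(1-\rho^lw_1)(1-\rho^lw_2)}\neq0 .
\]
To check it for $\rho\neq0$, use $\Pi(\xi)=\Theta(w_1\xi)$ and $\Theta(\rho\xi)=\Theta(1/\xi)=-\Theta(\xi)/\xi$. For fixed general $b$, all three terms acquire the same factor under $a\mapsto\rho a$, and the left side vanishes at $a=1$ and at $c=1$. So the ratio of the two sides is constant, and $a=w_1$ evaluates it. The case $\rho=0$ follows by continuity.

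Taking $(a,b)=(\xi_{j,m},\sigma)$ we obtain
\begin{equation}\label{eq:diff}
z_{j+1,m}-z_{j,m}=\beta(\sigma)\,\frac{Y(\xi_{j,m})Y(\xi_{j+1,m})}{\xi_{j,m}Z(\sigma)^jZ(\sigma')^m},
\end{equation}
where $Y(\xi)=\Theta(\xi)/\Pi(1/\xi)$ and $\beta(\sigma)=C\Theta(\sigma)/(\sigma\Pi(\sigma))$. The vertical differences are given by the same formula with $\beta(\sigma')$ and $Y(\xi_{j,m+1})$. Hence every quadrilateral has cross-ratio $\sigma'Z(\sigma')\beta(\sigma')^2/(\sigma Z(\sigma)\beta(\sigma)^2)$.

On the unit circle $Y$ vanishes only at $1$. So at $\xi=1/\sigma$ the function $f_\gamma=1/(z_\gamma-z_{0,0})$ has a pole for $\gamma=(1,0)$, but not for $\gamma=(-1,0)$ or $(0,1)$. Therefore the cross-ratio $(f_{1,0}-f_{-1,0})/(f_{0,1}-f_{-1,0})$ has a pole there. $\Box$

\begin{lem}\label{lem:triangle}
Let $s'<\frac12$ and $H=(\frac12,\frac12)$. Every interior point of the triangle with vertices $A$, $2A$, $H$ equals $B$ for some $(w_1,w_2)\in T$.
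\end{lem}
{\bf Proof.} Write $|w_1|=e^{-\epsilon_1}$ and $|w_2|=e^{-\epsilon_2}$. For $l$ of a fixed parity, $c_l$ equals, up to a fixed sign, one of
\[
\frac{\sinh\frac l2(\epsilon_2-\epsilon_1)}{\sinh\frac l2(\epsilon_1+\epsilon_2)},\qquad
\frac{\cosh\frac l2(\epsilon_2-\epsilon_1)}{\cosh\frac l2(\epsilon_1+\epsilon_2)},
\]
or a limit of these. So it is monotone in $l$ and bounded by $1$. For $0<s<\frac12$ the series $\sum\sin(2\pi ls)/(\pi l)$ converges to $\frac14$ over odd $l$ and to $\frac14-s$ over even $l$. By Abel's test the series for $\omega(s)$ and $\omega(s')$ converge uniformly on $T$.

Compactify $T$ to a closed disc by adding its three open sides and replacing each corner by the interval of limiting values of $\eta=(\epsilon_2-\epsilon_1)/(\epsilon_1+\epsilon_2)$. Each $c_l$ extends continuously, and hence so does $B$. On the boundary $c_l$ depends only on the parity of $l$:
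\[
\begin{array}{l|c|l}
\hbox{boundary piece}&(c_{\rm odd},c_{\rm even})&B\\ \hline
w_1=w_2&(0,0)&A\\
\hbox{corner }(1,1),\ 0\leq\eta\leq1&(\eta,\eta)&\hbox{segment from $A$ to $H$}\\
w_1=1&(1,1)&H\\
\hbox{corner }(1,-1),\ -1\leq\eta\leq1&(1,\eta)&\hbox{segment from $2A$ to $H$}\\
w_2=-1&(1,-1)&2A\\
\hbox{corner }(-1,-1),\ -1\leq\eta\leq0&(-\eta,\eta)&\hbox{segment from $2A$ to $A$}
\end{array}
\]
So $B$ maps the boundary of the disc once around the triangle, and must cover the interior. $\Box$

\subsection{Existence of non-regular loxogons.}

We now finish the proof of theorem \ref{th:lox}. The regular $n$-gons fall into finitely many M\"obius classes, since the shift $M$ has order $n$. So it is enough to find families in which some cross-ratio of vertices varies.

\smallskip\noindent
{\bf 1. $n$ even and $k$ odd.} These examples are known \cite{AFIT}, and they are the zigzags of \cite{HMNP}. Let $\zeta=\e(1/n)$, let $c$ be a general point of the unit circle, and put $p_j=\zeta^j$ for $j$ even and $p_j=c\zeta^j$ for $j$ odd. The two cross-ratios which occur are $[c\zeta^k:1:c\zeta:\zeta^{k+1}]$ and $[\zeta^k:c:\zeta:c\zeta^{k+1}]$. The map $p\mapsto c\zeta^{k+1}/p$ shows that they are equal. The cross-ratio of $p_0,p_2,p_4,p_1$ varies with $c$.

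\smallskip
In the next two cases we use (\ref{eq:ex}). Suppose $nA$ and $nB$ are integer vectors whose first coordinates generate $\Z/n\Z$. Suppose also that one of $(k,-1)$, $(k,1)$ has integer product with both $A$ and $B$. By lemma \ref{lem:ex} and the symmetry $[a:b:c:d]=[b:a:d:c]$, the points $p_j=z_{j,0}$ then form a non-regular $(n,k)$-loxogon for general $x$.

\smallskip\noindent
{\bf 2. $n=2k$ with $k\geq4$.} Take $A=(1/n,\frac12)$, so that $\omega(s')=0$. By the proof of lemma \ref{lem:triangle}, $\omega(1/n)$ takes every value between $0$ and $\frac12-1/n$. These include $2/n$, which gives $B=(3/n,\frac12)$.

\smallskip\noindent
{\bf 3. $n>2k$ with $k\geq4$.} A point $B=\alpha A+\beta H$ lies inside the triangle of lemma \ref{lem:triangle} when $\beta>0$, $\alpha+\beta>1$ and $\frac12\alpha+\beta<1$. We use two families.

If $n=r(k-1)+c$ with $r\geq2$ and $5\leq c\leq k$, take
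\[
nA=(1,k),\quad nB=(r+2,\,(r+2)k-n),\qquad \alpha=\frac{2k-2-c}{k-1},\quad\beta=\frac2{k-1}.
\]
The inequalities reduce to $4<c<k+1$. This covers $2k+3\leq n\leq3k-2$, as well as $n=4k+1$ for $k\geq5$ and $n=4k+2$ for $k\geq6$.

If $(j+1)k+j\leq n<2jk$ for some $j\geq2$, put $f=n-j(k+1)\geq k$ and take
\[
nA=(j,\,n-jk),\quad nB=(2j+1,\,2n-(2j+1)k),\qquad \alpha=\frac{2f-k-1}{f},\quad\beta=\frac2f .
\]
Here $0<j<n-jk<n/2$, and the inequalities reduce to $f>k-1$ and $k>3$. The value $j=2$ covers $3k+2\leq n\leq4k-1$. For $j\geq3$ consecutive ranges leave no gap, because $(j-2)k\geq j+1$. They cover all $n\geq4k+3$.

Apart from the pairs in (b), this leaves $(22,5)$, $(18,4)$ and $(17,4)$. The first falls under case 1. For the second take $18A=(2,8)$ and $18B=(7,10)$, for which $\alpha=\frac12$ and $\beta=\frac23$. The third is treated in the Appendix. $\Box$

\medskip\noindent
{\bf A convex example.} Take $n=19$, $k=4$ and $19A=(7,9)$, and restrict to the part of $T$ where $w_1<0$. On its side $w_1=0$ we have
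\[
\tan\pi(s-\omega(s))=\frac{1+w_2}{1-w_2}\tan\pi s ,
\]
and likewise for $s'$. So the boundary of this part is mapped by $2A-B$ once around the region between the segment from $0$ to $A$ and the curve $\tan\pi b_2/\tan\pi b_1=\tan\frac{9\pi}{19}/\tan\frac{7\pi}{19}=5.29\ldots$. The point $(1,4)/19$ lies above the segment. It lies below the curve, since $\tan\frac{4\pi}{19}/\tan\frac{\pi}{19}=4.66\ldots$. Hence $19B=(13,14)$ for some $w_2<w_1<0$.

Now use (\ref{eq:Z}) with $|\xi|=\sqrt\rho$. On this circle $\overline{\Pi(\xi)}=-(\xi/w_1)\Pi(1/\xi)$, so $|Z|$ is constant. Also $Z$ has winding number $-1$ there, because $|w_1|<\sqrt\rho<|w_2|$, and $Y$ has no zeroes. The argument of $z_{1,0}/z_{0,0}$, measured in turns, is thus a continuous function on the circle with mean value $\omega(s)-s=-1/19$. By (\ref{eq:diff}) it is never an integer, so it lies in $(-1,0)$. The $19$ steps add up to $-1$. Therefore the vertices lie in cyclic order on a circle, and for general $\xi$ they form a convex non-regular $(19,4)$-loxogon.

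\bigskip\noindent
{\large\textbf{Appendix: The pair $(17,4)$.}}

\medskip\noindent
Let $s$ be a point of order $17$ on an elliptic curve $\Sigma$ with origin $O$, and use the Weierstrass functions $\sigma,\zeta,\wp$. The function $f_s(w)=\sigma(w-s)^4\sigma(w+4s)\sigma(w)^{-5}$ is elliptic. Its Laurent expansion at $0$ shows that its odd part is a constant multiple of $\wp'(w)(\wp(w)-x(s))$, where
\[
2x(s)=4\wp(s)+\wp(4s)-(\zeta(4s)-4\zeta(s))^2 .
\]
So $f_s$ is constant on the fibre $\wp=x(s)$. This fibre avoids $\pm s$ and $\pm4s$, since $f_s$ vanishes at just one point of each pair.

Suppose that $G=2x(s)-2x(4s)$ vanishes. Put $S=s$, $Q=4s$, $t=(\wp-x(s))/(\wp(s)-x(s))$ and $q=1/t(Q)$. The functions $f_s/(1-qt)$ and $f_{4s}$ are constant on $F_\infty$, and their divisors are $4S-Q-3O$ and $S+4Q-5O$. By theorem \ref{th:period}, each admissible $\caL$ gives a DCM with periods $(4,-1)$ and $(1,4)$, hence also $(17,0)$. The polygon $p_j=z_{j,0}$ is not regular, because $S-O$ is not principal.

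Its vertices are distinct for general $\caL$. Indeed, suppose that $p_0=p_l$ for all admissible $\caL$, with $17\nmid l$. Applying this to each $\caL_{j,0}$ gives $p_j=p_{j+l}$ for all $j$, so $p$ is constant, which is false. Thus each coincidence of vertices occurs only on a proper closed subset of the admissible bundles, and these form an irreducible variety.

It remains to show that $G$ has a zero. It is a modular form of weight two for $\Gamma_1(17)$. The image of this group in $PSL_2(\Z)$ has index $144$ and no elliptic elements. By the valence formula \cite[Ch.~3]{DS}, $G$ has $24$ zeroes on $X_1(17)$ unless it is identically zero. We count those at the $16$ cusps.

On $\C^*/\rho^{\Z}$, with uniformising variable $\log w$, we may replace $\zeta$ and $\wp$ in $G$ by
\[
\hat\zeta(w)=-\frac12-\sum_{l\geq0}\frac{\rho^lw}{1-\rho^lw}+\sum_{l\geq1}\frac{\rho^l/w}{1-\rho^l/w},\qquad
\hat\wp(w)=\sum_{l\in\Z}\frac{\rho^lw}{(1-\rho^lw)^2},
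\]
because the linear and constant corrections cancel. Note that $\hat\zeta(\rho w)=\hat\zeta(w)-1$.

At the eight cusps of width one, $s$ is $w=\e(j/17)$. With $\phi=\pi j/17$ the value of $G$ is
\[
3\cot^2\phi-3\cot^24\phi-4\cot\phi\cot4\phi .
\]
For $j=1$ this is about $58.8$, and the other values are its Galois conjugates. So none is zero.

At the eight cusps of width $17$ the local parameter is $\varrho=\rho^{1/17}$, and $s$ is $w=\varrho^j$ with $1\leq j\leq8$. Let $X_j$ be the value of $2x(s)$ computed with $\hat\zeta,\hat\wp$. It depends only on $\pm j$ modulo $17$, and $G=X_j-X_{4j}$. The series give
\[
\begin{array}{ll}
X_1=-\frac94-8\varrho+O(\varrho^2),\qquad&X_4=-\frac94-2\varrho+O(\varrho^2),\\[2pt]
X_2=-\frac94+O(\varrho),&X_8=-\frac14+O(\varrho),\\[2pt]
X_3=-\frac94+O(\varrho),&X_5=-\frac14+O(\varrho),\\[2pt]
X_6=-\frac14+2\varrho^7+O(\varrho^8),&X_7=-\frac14+O(\varrho^8).
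\end{array}
\]
Multiplication by $4$ exchanges the two entries of each row. So the cusps account for $2(1+0+0+7)=16$ zeroes, and $G$ has eight more, counted with multiplicity, at smooth elliptic curves. $\Box$

\begin{thebibliography}{99}

\bibitem{AGR} N C Affolter, T George \& S Ramassamy, {\em Integrable dynamics in projective geometry via dimers and triple crossing diagram maps on the cylinder}, SIGMA 21 (2025), 040.

\bibitem{AFIT} M Arnold, D Fuchs, I Izmestiev \& S Tabachnikov, {\em Cross-ratio dynamics on ideal polygons}, Int. Math. Res. Not. (2022); arXiv:1812.05337. Section numbers refer to the arXiv version.

\bibitem{BNR} A Beauville, M S Narasimhan \& S Ramanan, {\em Spectral curves and the generalised theta divisor}, J. reine angew. Math. 398 (1989), 169--179.

\bibitem{BBT} M Bialy, G Bor \& S Tabachnikov, {\em Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation}, arXiv:2010.02719.

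\bibitem{BP} A Bobenko \& U Pinkall, {\em Discrete isothermic surfaces}, J. reine angew. Math. 475 (1996), 187--208.

\bibitem{CLO} J Cho, K Leschke \& Y Ogata, {\em Periodic discrete Darboux transforms}, arXiv:2307.02649.

\bibitem{DS} F Diamond \& J Shurman, {\em A first course in modular forms}, Springer, 2005.

\bibitem{HMNP} U Hertrich-Jeromin, I McIntosh, P Norman \& F Pedit, {\em Periodic discrete conformal maps}, J. reine angew. Math. 534 (2001), 129--153; arXiv:math/9905112.

\bibitem{KL} D Kazhdan \& G Lusztig, {\em Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.

\bibitem{NC} F Nijhoff \& H Capel, {\em The discrete Korteweg-de Vries equation}, Acta Appl. Math. 39 (1995), 133--158.

\bibitem{SW} G Segal \& G Wilson, {\em Loop groups and equations of KdV type}, Publ. Math. IHES 61 (1985), 5--65.

\bibitem{Ser} J-P Serre, {\em Trees}, Springer, 1980.

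\bibitem{XCN} X Xu, C Cao \& F W Nijhoff, {\em Algebro-geometric integration of the Q1 lattice equation via nonlinear integrable symplectic maps}, arXiv:2005.12765.

\end{thebibliography}

\end{document}
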